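# Gray functoriality of the join and the slices of strict ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Maltsiniotis constructed the join of strict ω-categories and its right adjoints, the generalized slices. They conjectured that these operations extend, one variable at a time, to Gray ω-functors. We prove all six assertions of this conjecture, together with a stronger statement: the slice of a diagram $f:A\to C$ is functorial in $A$ and $C$ simultaneously, with respect to lax squares and all their higher analogues, and in exactly one way. The six Gray ω-functors are then unique among those natural in the fixed variable. An example shows that without this naturality uniqueness fails, even up to isomorphism.

## Introduction

The main theorem of Ara and Maltsiniotis [AM, Theorem 6.29] equips the category $\omega\mathcal Cat$ of strict ω-categories with a locally biclosed monoidal product, the join $A\star B$. Its right adjoints are the generalized slices $f\backslash C$ and $C/^{\mathrm{co}}f$ of a diagram $f:A\to C$. These are ordinary functors, acting on commutative triangles. For the ω-categorical Theorem A [AM2], slices must also act on lax triangles and on the cells between them. Such an action is constructed in [AM, Chapter 11] in dimension at most 2, for diagrams that factor through strong Steiner complexes and satisfy an injectivity hypothesis. Conjecture C.27 of [AM] predicts the general statement.

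Consider first ordinary categories, for which $f\backslash C$ is the category of cocones under $f$. Take functors $u:A'\to A$ and $v:C\to C'$ and a natural transformation $\gamma:f'\Rightarrow vfu$. A cocone $\varphi$ under $f$ gives the cocone $(v\varphi u)\circ\gamma$ under $f'$, so the twisted square $(u,v,\gamma)$ induces a functor $f\backslash C\to f'\backslash C'$.

In dimension ω, we record the higher cells by letting the square vary in a family. Let $I$ be the interval, $\otimes$ the Gray tensor product and $S^\circ$ the total dual of $S$. A *morphism of grade $(S,T)$* from $f:A\to C$ to $f':A'\to C'$ consists of ω-functors
$$u:A'\otimes S^\circ\to A,\qquad v:C\otimes T\to C',\qquad \gamma:A'\otimes S^\circ\otimes I\otimes T\to C',$$
where $\gamma$ goes from $f'$ to $vfu$. These morphisms form a bigraded category $\mathbb Tw$, the *lax twisted arrow category*.

**Theorem A.** *There is one and only one way to associate with every morphism $f\to f'$ of grade $(S,T)$ an ω-functor*
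$$S\otimes(f\backslash C)\otimes T\longrightarrow f'\backslash C'$$
*that is natural in $S$ and $T$, compatible with composition, and equal to the usual ω-functor on commutative squares.*

Fixing one variable gives the conjecture. We keep the notation and lettering of [AM, C.27].

**Theorem B.** *For every ω-category $C$, the join and slice functors extend to Gray ω-functors in cases (a), (c), (f), and to left Gray ω-functors in cases (b), (d), (e):*

- (a) $\omega\mathbb Cat_{\rm oplax}\to C\backslash^{\rm co}\,\omega\mathbb Cat_{\rm oplax}$, $\;A\mapsto A\star C$;
- (b) $\omega\mathbb Cat_{\rm lax}\to C\backslash\omega\mathbb Cat_{\rm lax}$, $\;A\mapsto C\star A$;
- (c) $C\backslash^{\rm co}\,\omega\mathbb Cat_{\rm oplax}\to\omega\mathbb Cat_{\rm oplax}$, $\;(f:C\to A)\mapsto A/^{\rm co}f$;
- (d) $(\omega\mathbb Cat_{\rm oplax}/C)^\circ\to\omega\mathbb Cat_{\rm lax}$, $\;(f:A\to C)\mapsto C/^{\rm co}f$;
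- (e) $C\backslash\omega\mathbb Cat_{\rm lax}\to\omega\mathbb Cat_{\rm lax}$, $\;(f:C\to A)\mapsto f\backslash A$;
- (f) $(\omega\mathbb Cat_{\rm lax}/^{\rm co}C)^\circ\to\omega\mathbb Cat_{\rm oplax}$, $\;(f:A\to C)\mapsto f\backslash C$.

*In each case there is exactly one family of extensions that is natural in $C$.*

Part of Theorem B is accessible from earlier work. The Gray slices in its statement were themselves conjectural [AM, C.24], and were constructed by Ara and Guetta [AG]. Gepner and Heine, who work with weak ω-categories, express the join as a quotient of $A\otimes I\otimes B$ [GH2, §3.8]. They deduce that it is enriched in both variables, and that its adjunction with the slice is enriched on the *strict* coslice [GH1]. This gives existence in (a) and (b). Existence in (c) and (e) follows by combining their formula with [AG], since these two functors turn out to be representable.

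To our knowledge, (d) and (f) were open. Assertion (f) is the one that [AM] singles out and that its Chapter 11 approximates. The Gray functoriality of commas in [AG] does not apply directly, because $f\backslash C$ is a comma in $\underline{\rm Hom}_{\rm lax}(A,C)$ and this base varies with $A$. Related enrichments of the Grothendieck construction appear in [GH3, GH4]. Theorem A and the uniqueness statements also appear to be new. We do not treat weak ω-categories.

The proof follows the one-dimensional formula. Applied to a family of cones indexed by $X$, this formula yields a cylinder with factors $A'\otimes S^\circ\otimes I\otimes X\otimes T$, whereas a cone needs $A'\otimes I\otimes S\otimes X\otimes T$. Both ends of the cylinder are independent of $S$, so it factors through a suspension. There the interval can be moved across $S$, at the cost of the total dual. For uniqueness, we reduce to a universal example and show that it is a strong Steiner ω-category when its parameters are disks.

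**Organisation of the paper.** Section 1 contains a gluing lemma and a uniqueness criterion. Section 2 studies cylinders and the move just described. Section 3 defines $\mathbb Tw$. Sections 4 and 5 prove the two halves of Theorem A. Section 6 proves Theorem B and shows that naturality in $C$ is needed for uniqueness.

**Notation and terminology.** All ω-categories and ω-functors are strict. The *disks* are the $D_n$ for $n\ge-1$, with $D_{-1}=\varnothing$. We put $I=D_1$ and $\partial I=\{0,1\}$. The duals $C^\circ$, $C^{\rm op}$, $C^{\rm co}$ reverse all cells, the odd cells and the even cells respectively. The product $\otimes$ is biclosed with unit $D_0$, and we omit its constraints. An ω-functor $S\to\underline{\rm Hom}_{\rm oplax}(X,Y)$ is an ω-functor $S\otimes X\to Y$, and an ω-functor $T\to\underline{\rm Hom}_{\rm lax}(X,Y)$ is an ω-functor $X\otimes T\to Y$. We use the isomorphisms $(X\otimes Y)^\circ\simeq X^\circ\otimes Y^\circ$ and $(X\otimes Y)^{\rm co}\simeq Y^{\rm co}\otimes X^{\rm co}$ of [AM, A.22]. Connected categories are nonempty.

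## 1. Preliminaries on Steiner complexes

This section gathers what we need from Steiner's theory [St], as presented in [AM].

**1.1.** Let $\lambda\dashv\nu$ be the adjunction between ω-categories and augmented directed complexes. We extend the augmentation $e$ by zero in positive degrees. A cell of $\nu K$ is a table of positive chains $x^\varepsilon_k$ with $dx_{k+1}^\varepsilon=x_k^1-x_k^0$ and $e(x_0^\varepsilon)=1$.

If $K$ has a basis, each basis element $b$ determines a table $\langle b\rangle$, its *atom*. A cell with top entry $b$ equals $\langle b\rangle$ exactly when its two entries have disjoint supports in every degree below $|b|$. The basis is *unital* if all atoms are cells. It is *strongly loop-free* if it can be ordered so that the basis elements with negative coefficient in $db$ precede $b$, and those with positive coefficient follow $b$. A *strong Steiner complex* is a complex with a unital, strongly loop-free basis. We also call its image under $\nu$ strong Steiner.

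**1.2.** We use the following results.

1. If $K$ is strong Steiner, then $\lambda\nu K\simeq K$, and $\nu K$ is freely generated by its atoms in the sense of polygraphs [AM, 2.11, 2.12, 2.14]. In particular, an ω-functor with target $\nu K$ is determined by its image under $\lambda$.
2. Strong Steiner complexes are stable under $\otimes$ and $\star$, and $\nu$ is monoidal on them for both products. The functor $\lambda$ is monoidal for both products. The join preserves connected colimits in each variable [AM, 6.21, 6.29, 6.34, A.3, A.15, A.19].
3. Every ω-category is canonically a connected colimit of objects of $\Theta_+$. These objects are strong Steiner and are connected colimits of disks [AM, 4.4, 4.6, 4.13].

The differential of $K\otimes L$ is given by the Leibniz rule. That of $K\star L$ is
$$d(x\star y)=dx\star y+(-1)^{|x|+1}x\star dy.$$
In this formula $x$ or $y$ may be a symbol $\varnothing$ of degree $-1$, and $dz$ means $e(z)\varnothing$ if $|z|=0$. By [AM, A.2, 6.14], the atoms are
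$$\langle x\otimes y\rangle^\varepsilon_r=\sum_{p+q=r}\langle x\rangle_p^\varepsilon\otimes\langle y\rangle_q^{p+\varepsilon},\qquad \langle x\star y\rangle^\varepsilon_r=\sum_{p+1+q=r}\langle x\rangle_p^\varepsilon\star\langle y\rangle_q^{p+1+\varepsilon}.\tag{1}$$
Superscripts are read modulo 2. In the second sum $p,q\ge-1$, with $\langle z\rangle^0_{-1}=0$ and $\langle z\rangle^1_{-1}=\varnothing$.

The next lemma is a variant of [AM, Theorem 3.8] that allows cells to be collapsed. Similar statements are used by Loubaton [Lo].

**Lemma 1.3.** *Let $L$ and $K'$ be strong Steiner complexes, $K\subset L$ a subcomplex spanned by part of the basis, and $\phi:K\to K'$ a morphism. The pushout $L'=K'\amalg_KL$ has basis $B_{K'}\amalg(B_L\smallsetminus B_K)$. Suppose that this basis is strongly loop-free, and that $L\to L'$ sends $\langle b\rangle$ to $\langle b\rangle$ for every $b\in B_L\smallsetminus B_K$. Then $L'$ is strong Steiner and $\nu L'\simeq\nu K'\amalg_{\nu K}\nu L$.*

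*Proof.* Every atom of $L'$ is the image of an atom of $K'$ or of $L$, so it is a cell. Hence $L'$ is strong Steiner.

Let $p:\nu K'\to E$ and $q:\nu L\to E$ agree on $\nu K$. A common extension $r$ must send $\langle b\rangle$ to $p\langle b\rangle$ if $b\in B_{K'}$, and to $q\langle b\rangle$ otherwise. Suppose that these values define $r$ on cells of dimension at most $n$, compatibly with $p$ and $q$. The values prescribed on $(n+1)$-atoms then have the correct sources and targets, so $r$ extends to dimension $n+1$ by freeness.

This extension agrees with $p$ on the atoms of $K'$, hence on all cells of $\nu K'$ of dimension at most $n+1$. It agrees with $q$ on the atoms of $L$: by definition outside $K$, and because $r\phi\langle b\rangle=p\phi\langle b\rangle=q\langle b\rangle$ inside $K$. This completes the induction. ∎

**Lemma 1.4.** *Let $F,G:\omega\mathcal Cat^r\to\omega\mathcal Cat$ be functors. Suppose that $F$ preserves connected colimits in each variable and that $G$ sends tuples of disks to strong Steiner ω-categories. For a tuple of disks $\mathbf d$, call $w\in\lambda F(\mathbf d)_n$ a* test chain *if the differential of $\lambda G(\mathbf d)$ is injective in degree $n$ (for $n=0$, if the augmentation is injective).*

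*If every $\lambda F(\mathbf d)$ is generated by images of test chains under morphisms $\mathbf d'\to\mathbf d$, then there is at most one natural transformation $F\to G$.*

*Proof.* Let $\theta,\theta'$ be two such transformations. By 1.2(3) and 1.2(1), it suffices to show that $\delta=\lambda\theta-\lambda\theta'$ vanishes on tuples of disks. Suppose that it vanishes in degrees less than $n$. For a test chain $w$ of degree $n$ we have $d\delta w=\delta dw=0$, or $e\delta w=0$ if $n=0$. Thus $\delta w=0$. By naturality, $\delta$ vanishes in degree $n$. ∎

**Corollary 1.5.** *The only natural endomorphism of $(S_1,\dots,S_r)\mapsto S_1\otimes\dots\otimes S_r$ is the identity.*

*Proof.* Each basis element of a tensor product of disks is the image of the top basis element of another such product. A top element spans its degree, and has nonzero differential or augmentation 1. It is therefore a test chain. ∎

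## 2. Cylinders, joins and suspensions

Here we describe cones as cylinders and explain how to move the interval inside a tensor product.

**2.1.** Since the unit $D_0$ is terminal, any factor of a tensor product can be deleted by a projection. This justifies a notation with variables. An expression in which the variables occur at most once, and in the order of the factors, denotes the corresponding composite ω-functor. Absent variables are projected away. For example, $v(\varphi(u(a,s),i,x),t)$ denotes
$$v\circ(\varphi\otimes T)\circ(u\otimes I\otimes X\otimes T).$$
Variables are never permuted or repeated.

**2.2.** A *homotopy* is an ω-functor $h(p,i,q):P\otimes I\otimes Q\to C$. It goes from $h(p,0,q)$ to $h(p,1,q)$, and it is *constant* if it is independent of $i$.

The functor $P\otimes-\otimes Q$ preserves pushouts. The cocomposition $I\to I\amalg_{D_0}I$ therefore defines the concatenation $h'\bullet h$ of $h$ followed by $h'$. Concatenation is associative, and the constant homotopies are its units. It commutes with substitution in $p$ and $q$, and with the application of an ω-functor $v(r,-,r')$.

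The following formula is due to Gepner and Heine [GH2, §3.8]; the case $A=D_0$ is [AM, B.5.6]. We include a proof for strict ω-categories.

**Proposition 2.3.** *The join $A\star B$ is naturally the pushout of*
$$A\amalg B\longleftarrow A\otimes\partial I\otimes B\longrightarrow A\otimes I\otimes B,$$
*where the end $0$ projects to $A$ and the end $1$ to $B$.*

*Proof.* Both sides preserve connected colimits in each variable. It is thus enough to give a natural isomorphism for $A=\nu K$ and $B=\nu L$, with $K$ and $L$ strong Steiner. Write $0,1,i$ for the basis of $\lambda I$. The formulas
$$x\otimes0\otimes y\mapsto e(y)\,x\star\varnothing,\qquad x\otimes1\otimes y\mapsto e(x)\,\varnothing\star y,\qquad x\otimes i\otimes y\mapsto x\star y$$
commute with the differentials, and exhibit $K\star L$ as the corresponding pushout of complexes. By (1), the image of $\langle x\otimes i\otimes y\rangle_r^\varepsilon$ is
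$$\sum_{\substack{p+1+q=r\\p,q\ge0}}\langle x\rangle^\varepsilon_p\star\langle y\rangle_q^{p+1+\varepsilon}\;+\;[r+\varepsilon\text{ even}]\,\langle x\rangle_r^\varepsilon\star\varnothing\;+\;[\varepsilon=1]\,\varnothing\star\langle y\rangle^1_r,$$
where a bracket is 1 if its condition holds and 0 otherwise. This is $\langle x\star y\rangle_r^\varepsilon$, so Lemma 1.3 applies. ∎

Consequently, an ω-functor $X\to f\backslash C$ is a pair formed by an ω-functor $g:X\to C$ and a homotopy $\varphi(a,i,x)$ from $f(a)$ to $g(x)$. We call it a *cone under $f$ indexed by $X$*, and denote it simply by $\varphi$.

**2.4.** Let $\Sigma S$ be the ω-category with objects $0,1$, with $\underline{\rm Hom}(0,1)=S^\circ$, and with no other nontrivial cells. By [AM, B.6.6], it is obtained from $I\otimes S$ by collapsing each end to a point. Applying the even duality shows that it is also obtained from $S^\circ\otimes I$ by collapsing each end. We thus have natural ω-functors
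$$S^\circ\otimes I\longrightarrow\Sigma S\longleftarrow I\otimes S .$$

Let $h(p,s,i,q):P\otimes S^\circ\otimes I\otimes Q\to C$ be a homotopy from $h_0(p,q)$ to $h_1(p,q)$, so that both ends are independent of $s$. It factors uniquely through an ω-functor $P\otimes\Sigma S\otimes Q\to C$ with ends $h_0,h_1$. Restricting along the second arrow gives a homotopy
$$h^S(p,i,s,q):P\otimes I\otimes S\otimes Q\to C$$
from $h_0(p,q)$ to $h_1(p,q)$. We call it the *flip* of $h$ across $S$.

**Proposition 2.5.** *Flips have the following properties.*

1. *They commute with substitution in $p,s,q$, and with the application of an ω-functor $v(r,-,r')$.*
2. *$h^{D_0}=h$.*
3. *If $l(p,i,q)$ is a homotopy ending at $h_0$, then $(h\bullet l)^S=h^S\bullet l$.*
4. *If both ends of $h(p,s',s,i,q)$ are independent of $s'$ and $s$, then $h^{S'\otimes S}=(h^S)^{S'}$.*
5. *On chains, $\lambda(h^S)(p\otimes i\otimes s\otimes q)=\lambda(h)(p\otimes s\otimes i\otimes q)$.*

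*Proof.* Assertion 1 follows from the construction. Assertion 2 holds because $I$ has no nontrivial automorphism.

For 3, let $J(S)$ be obtained from $\Sigma S$ by freely adding an object $-1$ and an arrow $-1\to0$. Then $\underline{\rm Hom}_{J(S)}(-1,1)=S^\circ$. The pair $(l,h)$ amounts to an ω-functor $P\otimes J(S)\otimes Q\to C$. By 1, we may assume that $P=Q=D_0$, that $C=J(S)$, and that this ω-functor is the identity. Both sides are then homotopies $I\otimes S\to J(S)$ from $-1$ to $1$. Equivalently, they are ω-functors $S^\circ\to S^\circ$. They are natural in $S$, so they coincide by Corollary 1.5.

For 4, we may likewise assume that $h$ is the quotient map $S'^\circ\otimes S^\circ\otimes I\to\Sigma(S'\otimes S)$. Both sides are homotopies $I\otimes S'\otimes S\to\Sigma(S'\otimes S)$ from $0$ to $1$. They correspond to natural endomorphisms of $(S'\otimes S)^\circ$, and Corollary 1.5 applies again.

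For 5, naturality reduces us to the top cell $s$ of $S=D_n$. The images of $i\otimes s$ and $s\otimes i$ both generate the monoid of positive elements of $\lambda(\Sigma D_n)_{n+1}\simeq\mathbb Z$, so they are equal. ∎

**Remark 2.6.** The idea that suspension commutes with the Gray product up to the total dual, multiplicatively as in 4, is not ours. It is Masuda's half-central structure on the directed circle [Ma], and it underlies the bioriented suspension of [GH1].

## 3. The lax twisted arrow category

In this section we assemble the two kinds of Gray slices into a single structure. We use graded categories, which go back to Wood; see [LW] for the bigraded version. They play the role of the bioriented categories of [GH1].

**3.1.** A *bigraded category* $\mathbb A$ has a class of objects and, for objects $x,y$, sets $\mathbb A_{S,T}(x,y)$ that are contravariantly functorial in two ω-categories $S,T$. It has identities of grade $(D_0,D_0)$ and a natural, associative and unital composition
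$$\mathbb A_{S',T'}(y,z)\times\mathbb A_{S,T}(x,y)\to\mathbb A_{S'\otimes S,\,T\otimes T'}(x,z).$$
A *bigraded functor* preserves all this structure. The morphisms of grades $(S,D_0)$ form the *oplax part* of $\mathbb A$, and those of grades $(D_0,T)$ form its *lax part*.

Recall that a Gray ω-category is a category enriched in $(\omega\mathcal Cat,\otimes)$, and that a left Gray ω-category is enriched for the reversed product. By the Yoneda lemma, a Gray ω-category is the same as a category graded by $S$ alone whose presheaves of morphisms are representable. Gray ω-functors are then the graded functors. The same holds for left Gray ω-categories, with $T$ in place of $S$.

**Example 3.2.** The ω-categories form a bigraded category $\omega\mathbb Cat$, whose morphisms $X\to Y$ of grade $(S,T)$ are the ω-functors $S\otimes X\otimes T\to Y$. Its oplax part is $\omega\mathbb Cat_{\rm oplax}$ and its lax part is $\omega\mathbb Cat_{\rm lax}$.

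**3.3.** The objects of $\mathbb Tw$ are the ω-functors $f:A\to C$. A morphism of grade $(S,T)$ from $f$ to $f':A'\to C'$ is a triple $m=(u,v,\gamma)$, where
$$u:A'\otimes S^\circ\to A,\qquad v:C\otimes T\to C',$$
and $\gamma(a,s,i,t)$ is a homotopy from $f'(a)$ to $v(fu(a,s),t)$.

Let $m'=(u',v',\gamma'):f'\to f''$ have grade $(S',T')$. The composite $m'm$ has components
$$u(u'(a,s'),s),\qquad v'(v(c,t),t'),\qquad v'\big(\gamma(u'(a,s'),s,i,t),t'\big)\bullet\gamma'(a,s',i,t').\tag{2}$$
The concatenation is defined, because both homotopies meet at $v'(f'u'(a,s'),t')$.

A morphism of grade $(D_0,D_0)$ with $\gamma$ constant is called *strict* and written $(u,v)$. It is just a factorization $f'=vfu$.

**Proposition 3.4.** *These data define a bigraded category.*

*Proof.* Naturality is clear, and $(1,1)$ is an identity. Associativity is clear for the first two components. By 2.2, either bracketing of $m''m'm$ has third component
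$$v''\big(v'(\gamma(u'(u''(a,s''),s'),s,i,t),t'),t''\big)\bullet v''\big(\gamma'(u''(a,s''),s',i,t'),t''\big)\bullet\gamma''(a,s'',i,t'').\qquad∎$$

**3.5.** We recall the Gray slices of [AG] in the form we need. Let $c$ be an object of a left Gray ω-category $\mathbb G$. In $c\backslash\mathbb G$, the hom from $f:c\to x$ to $f':c\to x'$ is
$$\underline{\rm Hom}(x,x')\times_{\underline{\rm Hom}(c,x')}\big(f'\backslash\underline{\rm Hom}(c,x')\big).$$
This is the hom prescribed in [AM, C.4, C.24], as one sees by lowering all indices by one in the formulas of [AM, 9.7, 9.15]. Composition is given by whiskering and concatenating cylinders. The other slices are obtained by the dualities of [AM, C.24(c)].

For $\mathbb G=\omega\mathbb Cat_{\rm lax}$, this gives the following two descriptions.

- An ω-functor from $T$ to the hom from $f$ to $f'$ in $A\backslash\omega\mathbb Cat_{\rm lax}$ is a pair formed by $v:C\otimes T\to C'$ and a homotopy $\gamma(a,i,t)$ from $f'(a)$ to $v(f(a),t)$.
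- An ω-functor from $S$ to the hom from $f'$ to $f$ in $\omega\mathbb Cat_{\rm lax}/^{\rm co}C$ is a pair formed by $u:A'\otimes S\to A$ and a homotopy $\gamma(a,s,i)$ from $f'(a)$ to $fu(a,s)$.

In both cases composition is given by (2). The dual $\mathbb G^\circ$ has homs $\underline{\rm Hom}_{\mathbb G}(y,x)^\circ$ [AM, C.21]. Therefore:

- $A\backslash\omega\mathbb Cat_{\rm lax}$ is the portion of the lax part of $\mathbb Tw$ where $u=1_A$;
- $(\omega\mathbb Cat_{\rm lax}/^{\rm co}C)^\circ$ is the portion of the oplax part of $\mathbb Tw$ where $v=1_C$.

## 4. Functorialities of slices: existence

We now construct the action announced in Theorem A.

**4.1.** Let $m=(u,v,\gamma):f\to f'$ have grade $(S,T)$, and let $(g,\varphi)$ be a cone under $f$ indexed by $X$. Put
$$\psi(a,s,i,x,t)=v\big(\varphi(u(a,s),i,x),t\big)\bullet\gamma(a,s,i,t).\tag{3}$$
This is a homotopy from $f'(a)$ to $v(g(x),t)$. Both ends are independent of $s$, so we may define
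$$m\cdot\varphi=\psi^S:A'\otimes I\otimes S\otimes X\otimes T\to C'.$$
Together with $v(g(x),t)$, this is a cone under $f'$ indexed by $S\otimes X\otimes T$.

The construction is natural in $X$ by 2.5(1). Applying it to the universal cone, indexed by $f\backslash C$, gives an ω-functor
$$m_*:S\otimes(f\backslash C)\otimes T\to f'\backslash C'$$
such that $m\cdot\varphi=m_*\circ(S\otimes\varphi\otimes T)$.

**Theorem 4.2.** *The assignments $f\mapsto f\backslash C$ and $m\mapsto m_*$ define a bigraded functor $\mathbb Tw\to\omega\mathbb Cat$. On strict morphisms it is the usual functoriality of slices.*

*Proof.* Naturality in $S$ and $T$ follows from 2.5(1). If $m=(u,v)$ is strict, 2.5(2) gives $m\cdot\varphi=v\varphi(u(a),i,x)$. This is the usual action. In particular, identities act trivially.

Let $m'=(u',v',\gamma'):f'\to f''$ have grade $(S',T')$. We must show that $m'\cdot(m\cdot\varphi)=(m'm)\cdot\varphi$. Both cones have vertex $v'(v(g(x),t),t')$. With $\psi$ as in (3), put
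$$\chi(a,s',s,i,x,t,t')=v'\big(\psi(u'(a,s'),s,i,x,t),t'\big).$$
The ends of $\chi$ are independent of $s$. By 2.5(1),
$$\chi^S=v'\big(\psi^S(u'(a,s'),i,s,x,t),t'\big).$$
The homotopy $\gamma'=\gamma'(a,s',i,t')$ is independent of $s$. Using the definition, then 2.5(3), then 2.5(4), we get
$$m'\cdot(m\cdot\varphi)=(\chi^S\bullet\gamma')^{S'}=\big((\chi\bullet\gamma')^S\big)^{S'}=(\chi\bullet\gamma')^{S'\otimes S}.$$
Finally, by 2.2, the homotopy $\chi\bullet\gamma'$ equals
$$v'\big(v(\varphi(u(u'(a,s'),s),i,x),t),t'\big)\bullet v'\big(\gamma(u'(a,s'),s,i,t),t'\big)\bullet\gamma'(a,s',i,t').$$
By (2), this is the homotopy (3) associated with $m'm$ and $\varphi$. ∎

**Remark 4.3.** View cones as ω-functors out of joins and omit $\lambda$ from the notation. By 2.5(5), the linearization of $m\cdot\varphi$ is
$$a\star(s\otimes x\otimes t)\longmapsto v\big(\varphi(u(a\otimes s)\star x)\otimes t\big)+e(x)\,\gamma(a\otimes s\otimes i\otimes t).$$
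For $T=D_0$ and $S=D_0$ or $D_1$, these are the formulas of [AM, 11.2.3, 11.4.3]. Under the hypotheses made there, the universal target of these formulas is strong Steiner. By 1.2(1), Theorem 4.2 therefore extends [AM, Theorems 11.2.2 and 11.4.2].

As an illustration, slices carry deformation retracts of arbitrary ω-categories to deformation retracts.

**Corollary 4.4.** *Let $j:A'\to A$ and $r:A\to A'$ satisfy $rj=1$. Let $k:A\otimes I\to A$ be a lax transformation from $1_A$ to $jr$ that is constant on $A'$. For every $f:A\to C$, the restriction $j^*:f\backslash C\to fj\backslash C$ has a section $\sigma$, and there is an oplax transformation from $\sigma j^*$ to the identity.*

*Proof.* Put $\sigma=(r,1,fk)_*$. By (2), the composite $(j,1)(r,1,fk)$ is an identity, so $j^*\sigma=1$. The other composite is $(jr,1,fk)$.

Let $\min:I\otimes I\to I\times I\to I$ be the minimum. The triple $\big(k,1,fk(a,\min(s,i))\big)$ is an endomorphism of $f$ of grade $(I^\circ,D_0)$. It restricts to the identity at $s=0$ and to $(jr,1,fk)$ at $s=1$. Its action $I^\circ\otimes(f\backslash C)\to f\backslash C$ is the required transformation. ∎

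## 5. Functorialities of slices: uniqueness

To prove uniqueness, we analyse the universal situation to which formula (3) applies.

**5.1.** Given ω-categories $A,S,X,T$, let $W=W(A,S,X,T)$ be the ω-category universally equipped with

- an ω-functor $f'_0:A\to W$;
- an ω-functor $v_0:((A\otimes S^\circ)\star X)\otimes T\to W$;
- a homotopy $\gamma_0(a,s,i,t)$ from $f'_0(a)$ to $v_0(\iota_1(a,s),t)$.

Here $\iota_1$ is the inclusion of the first factor of a join. Let $P$ be obtained from $S^\circ\otimes I\otimes T$ by collapsing $S^\circ\otimes\{0\}\otimes T$ to a point. Then
$$W=(A\otimes P)\amalg_{A\otimes S^\circ\otimes\{1\}\otimes T}\big(((A\otimes S^\circ)\star X)\otimes T\big).\tag{4}$$

Suppose that $A,S,X,T$ are disks, and let $a,s,x,t$ range over the bases of $\lambda A,\lambda S^\circ,\lambda X,\lambda T$. The complex $\lambda W$ is computed by the same pushouts. Its basis consists of five families of words:
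$$a,\qquad a\,s\,i\,t,\qquad a\,s\,1\,t,\qquad a\,s\,j\,x\,t,\qquad x\,t.$$
The fourth word stands for $((a\otimes s)\star x)\otimes t$. The letters $i$ and $j$ have degree 1. The differential is given by the Leibniz rule, with $di=1-0$ and $dj=2-1$, followed by the substitutions
$$a\,s\,0\,t=e(s)e(t)\,a,\qquad a\,s\,1\,x\,t=e(x)\,a\,s\,1\,t,\qquad a\,s\,2\,x\,t=e(a)e(s)\,x\,t.\tag{5}$$

**Lemma 5.2.** *If $A,S,X,T$ are disks, then $W$ is strong Steiner.*

*Proof.* We first order the basis. Choose total orders witnessing strong loop-freeness on the bases of $\lambda A$, $\lambda S^\circ$, $\lambda X$, $\lambda T$ and $\lambda(X\otimes T)$. Put the words $xt$ last, in the chosen order.

Compare two other words at the first position where they differ. Use the chosen orders on letters, put $i<1<j$, and regard the end of the word $a$ as a letter smaller than every $s$. Reverse the outcome if the common prefix has odd degree. This defines a total order.

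A term of the differential of a word comes from differentiating one letter, with the sign determined by the degree of the preceding prefix. If no substitution (5) occurs, the term precedes the word when its sign is negative, and follows it when its sign is positive. The substitutions produce three further kinds of terms:

- $a$ in $d(asit)$, with sign $-(-1)^{|a|}$;
- $as1t$ in $d(asjxt)$, with sign $-(-1)^{|a|+|s|}$;
- $xt$ in $d(asjxt)$, with positive sign.

Each obeys the same rule. Thus $\lambda W$ is strongly loop-free. So is $\lambda P$, which is the subcomplex spanned by the first three families when $A=D_0$.

Next we apply Lemma 1.3 to the pushout defining $P$. The atoms $\langle s1t\rangle$ are unaffected by the collapse. For $\langle sit\rangle$, the collapse only deletes terms in positive degrees, so the supports remain disjoint. By (1), its entries in degree 0 become the base point and a word $s'1t'$, which are distinct. Atoms are therefore preserved, and $P$ is strong Steiner.

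By 1.2(2), the three terms of the pushout (4) are now strong Steiner. Both of its arrows are inclusions of subcomplexes spanned by basis elements, so atoms are preserved there too. Lemma 1.3 concludes the proof. ∎

**Theorem 5.3.** *The functor of Theorem 4.2 is the only bigraded functor $\mathbb Tw\to\omega\mathbb Cat$ that extends the usual slice functor on strict morphisms. The same uniqueness holds for its restrictions to the oplax part and to the lax part.*

*Proof.* Let $\Phi$ be such an extension. For a cone $\varphi$ indexed by $X$, write $\Phi(m)\varphi$ for the cone $\Phi(m)\circ(S\otimes\varphi\otimes T)$. We view cones as ω-functors out of joins. In the oplax case fix $T=D_0$ throughout, and in the lax case fix $S=D_0$.

*Reduction to the universal case.* Given $A',S,X,T$, put $A_0=A'\otimes S^\circ$ and $f_0=\iota_1:A_0\to A_0\star X$. Let $\varphi_0$ be the tautological cone under $f_0$. Paragraph 5.1 provides a morphism $m_0=(1_{A_0},v_0,\gamma_0):f_0\to f_0'$ of grade $(S,T)$. Put
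$$\theta=\Phi(m_0)\varphi_0:A'\star(S\otimes X\otimes T)\to W(A',S,X,T).$$

Now let $m=(u,v,\gamma):f\to f'$ have grade $(S,T)$, and let $\varphi:A\star X\to C$ be a cone under $f$. Put $w=\varphi\circ(u\star X)$. Let $k:W\to C'$ be the ω-functor defined by $f'$, $v\circ(w\otimes T)$ and $\gamma$. Consider the morphism $m_1=(1_{A_0},v,\gamma):fu\to f'$. Formula (2) gives
$$m=m_1\,(u,1),\qquad m_1\,(1,w)=(1,k)\,m_0 .$$
Moreover $(u,1)\cdot\varphi=w=(1,w)\cdot\varphi_0$. Since $\Phi$ is the usual functor on strict morphisms, we obtain
$$\Phi(m)\varphi=\Phi(m_1)\big((1,w)\cdot\varphi_0\big)=k\circ\theta.\tag{6}$$
Hence $\theta$ determines $\Phi$.

Formula (6) also shows that $\theta$ is natural in $(A',S,X,T)$. Indeed, let $\alpha$ be a morphism of quadruples, and restrict along $\alpha$ the universal data $m_0,\varphi_0$ of its target. For these restricted data, the left side of (6) is $\theta$ precomposed with the map induced by $\alpha$, and $k=W(\alpha)$.

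*Uniqueness of $\theta$.* We apply Lemma 1.4 with $F=A\star(S\otimes X\otimes T)$ and $G=W$. The hypothesis on $G$ is Lemma 5.2. For a quadruple of disks, $\lambda F$ has three kinds of basis elements.

An element $a\star\varnothing$ comes from the top element of a quadruple in which $X$ and the non-fixed variables among $S,T$ are empty. Then $W=A$ is a disk, and this top element is a test chain.

An element $\varnothing\star(s\otimes x\otimes t)$ comes from the top element of a quadruple with $A=\varnothing$. Then $W=X\otimes T$ has dimension at most the degree of that element, which is again a test chain.

An element $a\star(s\otimes x\otimes t)$ comes from the top element of a quadruple of nonempty disks. Let $n$ be its degree, and let $a,s,x,t$ now denote the top cells. The group $\lambda W_n$ has as basis the word $asjxt$, together with $asit$ if $X=D_0$. The chain $d(asjxt)$ has a nonzero component on the last two families of words. The chain $d(asit)$ has no such component, and has coefficient $\pm1$ on $as1t$. Thus $d$ is injective on $\lambda W_n$, and the top element is a test chain.

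By Lemma 1.4, $\theta$ does not depend on $\Phi$. ∎

Theorems 4.2 and 5.3 together prove Theorem A.

## 6. Functorialities of the join and proof of the conjecture

It remains to treat the join, and then to fix one variable.

**6.1.** Let $\mathbb P$ be the bigraded category whose objects are the pairs $(A,B)$ of ω-categories. Its morphisms $(A,B)\to(A',B')$ of grade $(S,T)$ are the pairs of ω-functors $u:S\otimes A\to A'$ and $v:B\otimes T\to B'$, composed by substitution. The existence part of the next statement is due to Gepner and Heine [GH1].

**Proposition 6.2.** *The join extends uniquely to a bigraded functor $\mathbb P\to\omega\mathbb Cat$. Uniqueness also holds on the oplax part and on the lax part.*

*Proof.* Let $\kappa:A'\otimes I\otimes B'\to A'\star B'$ be the quotient map of Proposition 2.3. The functor $S\otimes-\otimes T$ preserves pushouts, so the three ω-functors
$$\iota_1u(s,a),\qquad\iota_2v(b,t),\qquad\kappa(u(s,a),i,v(b,t))$$
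define an ω-functor $S\otimes(A\star B)\otimes T\to A'\star B'$. These formulas are compatible with substitution, which proves existence.

Any extension is determined by its values on the pairs $(1_{S\otimes A},1_{B\otimes T})$. These values form a natural transformation
$$S\otimes(A\star B)\otimes T\to(S\otimes A)\star(B\otimes T).$$
We apply Lemma 1.4, with $S$ or $T$ fixed if necessary. On disks, every basis element of the source comes from the top element of a quadruple of disks, in which $A$ or $B$ may be empty. In that degree, the complex of the target is either zero or generated by one element with nonzero differential or augmentation. These top elements are therefore test chains. ∎

**6.3.** Let $(\Phi_C)$ be a family of enriched functors as in Theorem B. We say that it is *natural in $C$* if, for every $w:C\to C'$, the usual comparison ω-functors are enriched natural. Explicitly, we require
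$$\begin{aligned}
&\text{in (b):}&(w\star A')\circ\Phi_C(v)&=\Phi_{C'}(v)\circ((w\star A)\otimes T),\\
&\text{in (e):}&w^*\circ\Phi_{C'}(v,\gamma)&=\Phi_C\big(v,\gamma(w(c),i,t)\big)\circ(w^*\otimes T),\\
&\text{in (f):}&w_*\circ\Phi_C(u,\gamma)&=\Phi_{C'}(u,w\gamma)\circ(S\otimes w_*).
\end{aligned}$$
In (b), the equation concerns the underlying ω-functors $(C\star A)\otimes T\to C\star A'$. The conditions in the other three cases are dual.

**6.4. Proof of Theorem B.** The odd duality exchanges (a) with (b), (c) with (e), and (d) with (f) [AM, 6.35, 6.36, C.22, C.28]. It suffices to treat (b), (e) and (f).

*Assertions (e) and (f).* By 3.5, restricting the functor of Theorem 4.2 gives the required enriched functors. They are natural in $C$, because $w^*$ and $w_*$ are the actions of strict morphisms of $\mathbb Tw$.

Conversely, let $(\Phi_C)$ be a natural family in case (f). Every morphism $(u,v,\gamma)$ of the oplax part of $\mathbb Tw$ factors as $(u,1,\gamma)(1,v)$. Put
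$$\Phi(u,v,\gamma)=\Phi_{C'}(u,\gamma)\circ(S\otimes v_*).$$
We have $(1,w)(u,1,\gamma)=(u,1,w\gamma)(1,w)$, so the equation in 6.3 makes $\Phi$ a graded functor on the oplax part. Theorem 5.3 identifies it with ours. In case (e), the same argument applies to the lax part, with the factorization $(u,v,\gamma)=(1,v,\gamma)(u,1)$.

*Assertion (b).* For $v:A\otimes T\to A'$, Proposition 6.2 gives an ω-functor $(C\star A)\otimes T\to C\star A'$. Its restriction to $C\otimes T$ is $\iota_1(c)$. Equipped with the constant homotopy, it is a morphism of grade $T$ in $C\backslash\omega\mathbb Cat_{\rm lax}$. This defines the required left Gray ω-functor, naturally in $C$.

Conversely, let $(\Phi_C)$ be a natural family in case (b). The composite of $\varnothing\to A$ with $v$ is the strict morphism $\varnothing\to A'$, reindexed along $T\to D_0$. Strict morphisms are sent to triangles with constant homotopy. By (2), the homotopy component of $\Phi_C(v)$ is therefore constant. By 6.3, the remaining components define a graded functor on the lax part of $\mathbb P$, and Proposition 6.2 identifies it with ours. ∎

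**Example 6.5.** For a fixed $C$, assertion (f) can have non-isomorphic solutions.

Let $C$ be the 2-category with one object, with $\mathbb Z$ as its monoid of 1-cells, and with exactly one 2-cell from any 1-cell to any other. An ω-functor $Y\to C$ is the same as a homomorphism $\lambda(Y)_1\to\mathbb Z$. We have
$$\lambda(A\star X)_1=\lambda(A)_1\oplus\lambda(X)_1\oplus\mathbb Z^{(\operatorname{Ob}A\times\operatorname{Ob}X)}.$$
Hence $f\backslash C\simeq C\times E(\mathbb Z^{\operatorname{Ob}A})$, naturally for commutative triangles. Here $E(Z)$ is the category with object set $Z$ and exactly one arrow from any object to any other. An ω-functor to $E(Z)$ is just a map on objects.

For $(u,\gamma)$ of grade $S$, define
$$\Psi(u,\gamma):S\otimes\big(C\times E(\mathbb Z^{\operatorname{Ob}A})\big)\to C\times E(\mathbb Z^{\operatorname{Ob}A'})$$
as follows. Its first component is the projection to $C$. Its second component is given on objects by $(s,z)\mapsto z\circ u(-,s)$. By (2), $\Psi$ is a Gray ω-functor, and it extends the usual slice functor.

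Now take $A=D_0$, let $u$ be the identity, and let $\gamma$ be the 1-cell $1\in\mathbb Z$. Then $\Psi(u,\gamma)$ is the identity, whereas the functor of Theorem 4.2 acts on objects by $z\mapsto z+1$. The two solutions are not isomorphic, even as ordinary functors.

**Remark 6.6.** The adjunction between join and slice does not extend to an adjunction between (b) and (e) when $C\neq\varnothing$. If it did, $C\star\varnothing=(C,1_C)$ would be initial in the category underlying the Gray coslice. But it has at least two morphisms to $(C\otimes I,\,C\otimes\{0\})$: the strict one, and the inclusion of $C\otimes\{1\}$ with the tautological homotopy.
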